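\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{Generators for $C^m$-closures by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Write $\mathscr{R}=\R[x_1,\dots,x_n]$, and let $\boldsymbol{A}$ be an
$N\times M$ matrix of semialgebraic functions on $\R^n$. For $m\geq 0$, the
vectors $\vec f\in\mathscr{R}^N$ for which $\boldsymbol{A}\vec F=\vec f$ has a
solution $\vec F\in C^m(\R^n,\R^M)$ form an $\mathscr{R}$-module
$[\boldsymbol{A};C^m]$. When $\boldsymbol{A}$ is one row of polynomials, this is
the \underline{$C^m$-closure} of the ideal they generate. Here and below,
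semialgebraic functions are allowed to be discontinuous.

The question of finding generators goes back, for $m=0$, to Brenner
\cite{Brenner} and Epstein--Hochster \cite{EH}, and that case was settled in
\cite{FK,Kollar}. Fefferman and Luli answered it for every $m$ by splitting it
into an analytic part \cite{FL1} and an algebraic part \cite{FL2}. In this
paper we give a short proof of the main result of \cite{FL2}.

A \underline{semialgebraic differential operator} is an operator
\begin{equation}\label{L}
L\vec f(x)=\sum_{i=1}^N\sum_{|\alpha|\leq s}a^i_\alpha(x)\,\partial^\alpha f_i(x)
\end{equation}
in which every $a^i_\alpha:\R^n\to\R$ is semialgebraic. It determines the
$\mathscr{R}$-module
\[
\M(L)=\{\vec P\in\mathscr{R}^N:\ L(Q\vec P)=0\text{ on }\R^n
\text{ for every }Q\in\mathscr{R}\}.
\]
The two parts read as follows; the model of computation is recalled in
Section \ref{background}.

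\begin{theorem}[\cite{FL1}]\label{analytic}
From $m$ and $\boldsymbol{A}$ one can compute semialgebraic differential
operators $L_1,\dots,L_K$ with this property: for
$\vec f\in C^\infty(\R^n,\R^N)$, the system $\boldsymbol{A}\vec F=\vec f$ has a
$C^m$ solution if and only if $L_1\vec f=\dots=L_K\vec f=0$ on $\R^n$.
\end{theorem}

\begin{theorem}[Main result of \cite{FL2}]\label{main}
There is an algorithm that takes any semialgebraic differential operator $L$
and returns a finite list of generators for $\M(L)$.
\end{theorem}

We prove Theorem \ref{main} from three textbook algorithms: quantifier
elimination, cylindrical decomposition, and Gr\"obner bases. Theorem
\ref{analytic} plays no part in the proof. As in \cite{FL2}, it is quoted only
to pass from $\M(L)$ to $[\boldsymbol{A};C^m]$.

The proof has two steps, and we illustrate each by an example. We write
$\mathbb{I}_E$ for the indicator function of a set $E$, and $I(E)$ for the
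ideal of real polynomials vanishing on $E$.

\begin{example}\label{ex1}
Let $Lf=\mathbb{I}_C\cdot f$, where $C=\{(w,\sqrt w,w\sqrt w):w>0\}$. Thus
$\M(L)=I(C)$.
\end{example}

Call the coordinates $w,z_1,z_2$. The obvious equations $z_1^2=w$ and
$z_2^2=w^3$ also admit an unwanted curve, on which $z_2=-wz_1$. Rather than
find that curve and discard it, we look at the single quantity
$t=u_1z_1+u_2z_2$, with $u_1,u_2$ new variables. The relation of least degree
that it satisfies on $C$ is
\[
\Phi=t^2-w(u_1+wu_2)^2=0.
\]
Differentiating in $u_i$ gives back the coordinates:
$z_i=-\Phi_{u_i}/\Phi_t=w^i(u_1+wu_2)/t$. Eliminating $u$ and $t$ leaves
$I(C)=(z_1^2-w,\ z_2-wz_1)$. The same procedure works on each cell of any
semialgebraic set, and $\Phi$ can be found by trying one degree after another.

\begin{example}\label{ex2}
On $\R^2$, let $Lf=\mathbb{I}_{\{0\}}\cdot(\partial_1^2f-\partial_2f)$.
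\end{example}

Put $\sigma(h)=2h_2^2-h_1^2h_2$. Then $Lf(0)$ is the coefficient of
$h_1^2h_2^2$ in $\sigma(h)f(h)$. Multiplying $f$ by monomials moves each
coefficient of $\sigma f$ modulo $(h_1^3,h_2^3)$ into that position. Hence
$P\in\M(L)$ exactly when $\sigma(h)P(h)\in(h_1^3,h_2^3)$. This condition
contains no derivatives, and it yields $\M(L)=(x_1^3,\ x_1^2+2x_2)$.

For a general $L$, let $\Gamma$ be the graph of its list of coefficients. The
method of Example \ref{ex1} computes $I(\Gamma)$. The method of Example
\ref{ex2}, applied at all points at once, then describes $\M(L)$ by one linear
congruence, namely \eqref{final} below.

Let us compare this with earlier work. The argument in \cite{FL2} obtains
$I(E)$ from real-analytic strata, their complexifications, and algorithms for
irreducible components and radicals. It then removes tangential derivatives
from $L$, and reaches linear equations through division lemmas, degree bounds
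and searches for a saturating exponent. None of those steps occurs here. We
keep two ideas from \cite{FL2}: cutting a set into graphs, and treating the
coefficients of $L$ as new variables. Other algorithms for $I(E)$ are due to
Sekiguchi, Takenawa and Waki \cite{STW} and to Safey El Din, Yang and Zhi
\cite{SYZ}; these too rely on decomposition into components.

The two devices in our examples are classical. Differentiation with respect
to the coefficients of a linear form is due to Kronecker \cite{Kronecker}; see
\cite{GLS} for its modern use. The polynomial $\Phi$ is a variant of the Chow
form, and such parametrizations are applied to real radicals in \cite{SYZ}.
Example \ref{ex2} is an instance of Macaulay's inverse systems
\cite{Macaulay}. The substitution $x\mapsto x+h$ comes from Grothendieck's
principal parts \cite[\S16]{EGA}. Cid-Ruiz, Homs and Sturmfels \cite{CHS}, and
Chen and Cid-Ruiz \cite{CC}, combine it with inverse systems and elimination
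to recover a primary ideal or module from differential operators. Theirs are
the closest precedents for Lemma \ref{congruence}; they work over the function
field of a given prime ideal.

The simplification comes from two observations. First, $\Phi$ can be read off
the real set itself, so that unwanted components never appear. Second, the
congruence for $\M(L)$ needs no hypothesis on $\Gamma$, so that no prime ideal
has to be found. In particular, the algorithm never factors a polynomial in
several variables. We make no claim about its running time.

\section{Preliminaries}\label{prelim}

We need two lemmas on the ideal of a graph. A subscript on $\Phi$ denotes a
partial derivative, and $\R^0$ is a single point.

\begin{lemma}\label{hypersurface}
Let $\Omega\subset\R^k$ be open and nonempty, let $g:\Omega\to\R$ be
continuous and semialgebraic, and let $\Sigma=\{(X,g(X)):X\in\Omega\}$. Then
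the ideal $I(\Sigma)\subset\R[X,t]$ is nonzero. If $\Phi$ is a nonzero element
of $I(\Sigma)$ of least total degree, then
\begin{itemize}
\item[(a)] $I(\Sigma)=(\Phi)$;
\item[(b)] $\Phi_t(X,g(X))\neq0$ for all $X$ in a dense subset of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\Sigma$ is described by sign conditions on finitely many nonzero
polynomials. At each point of $\Sigma$ one of them vanishes, since otherwise
the graph $\Sigma$ would contain a neighborhood of that point. So their
product is a nonzero element of $I(\Sigma)$.

A nonzero $r\in\R[X]$ is nonzero on a dense subset of $\Omega$. Because $g$ is
continuous, it follows that
\begin{equation}\label{cancel}
rH\in I(\Sigma)\ \Longrightarrow\ H\in I(\Sigma)
\qquad(H\in\R[X,t],\ \ 0\neq r\in\R[X]).
\end{equation}
The ideal generated by $I(\Sigma)$ in $\R(X)[t]$ is principal. Choose a
generator $\Phi_0\in\R[X][t]$ whose coefficients have no common factor in
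$\R[X]$. Then $r\Phi_0\in I(\Sigma)$ for some nonzero $r\in\R[X]$, so
$\Phi_0\in I(\Sigma)$ by \eqref{cancel}. By Gauss's lemma, $\Phi_0$ divides
every element of $I(\Sigma)$ in $\R[X,t]$. Thus $I(\Sigma)=(\Phi_0)$, and
$\Phi$ is a constant multiple of $\Phi_0$. This proves (a).

Next, $\Phi$ has no repeated factor in $\R[X,t]$, since deleting one copy of
it would lower the degree without changing the zero set. By Gauss's lemma
$\Phi$ is squarefree in $\R(X)[t]$, hence coprime there to $\Phi_t$. Clearing
denominators, we get $A\Phi+B\Phi_t=r$ with $A,B\in\R[X,t]$ and
$0\neq r\in\R[X]$. Therefore $\Phi_t(X,g(X))\neq0$ wherever $r(X)\neq0$, which
proves (b).
\end{proof}

By a \underline{cell} in $\R^d\times\R^p$ we shall mean a set
\begin{equation}\label{cell}
C=\{(w,G(w)):w\in U\},
\end{equation}
where $U\subset\R^d$ is open and nonempty and $G:U\to\R^p$ is continuous and
semialgebraic. To such a cell we attach the set
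\[
\Sigma_C=\{(w,u,t)\in U\times\R^p\times\R:\ t=u\cdot G(w)\}.
\]
It is the graph of a continuous semialgebraic function on
$\Omega=U\times\R^p$, so Lemma \ref{hypersurface} applies to it.

\begin{lemma}\label{kronecker}
Let $C$ be a cell, and let $\Phi(w,u,t)$ be a nonzero element of $I(\Sigma_C)$
of least total degree. With new variables $z=(z_1,\dots,z_p)$ and $v$, put
\[
\mathfrak{k}=\bigl(\Phi,\ \ 1-v\Phi_t,\ \ z_1+v\Phi_{u_1},\ \dots,\
z_p+v\Phi_{u_p}\bigr)\subset\R[w,z,u,t,v].
\]
Then $I(C)=\mathfrak{k}\cap\R[w,z]$.
\end{lemma}

\begin{proof}
Fix $w\in U$ and differentiate the identity $\Phi(w,u,u\cdot G(w))=0$ with
respect to $u_i$. This gives
\begin{equation}\label{derivative}
-\Phi_{u_i}=G_i(w)\,\Phi_t\quad\text{on }\Sigma_C\qquad(i=1,\dots,p).
\end{equation}

Suppose $P\in\mathfrak{k}\cap\R[w,z]$. At any point of $\Sigma_C$ where
$\Phi_t\neq0$, set $z=G(w)$ and $v=1/\Phi_t$. By \eqref{derivative} all the
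generators of $\mathfrak{k}$ vanish there, so $P(w,G(w))=0$. By Lemma
\ref{hypersurface}(b) this holds for a dense set of $w\in U$, and by
continuity it holds on $U$. Thus $P\in I(C)$.

Conversely, suppose $P=\sum_{|\gamma|\leq l}P_\gamma(w)z^\gamma\in I(C)$, and
let
\[
H=\sum_{|\gamma|\leq l}P_\gamma(w)\,\Phi_t^{\,l-|\gamma|}
\prod_{i=1}^p(-\Phi_{u_i})^{\gamma_i}\ \in\R[w,u,t].
\]
On $\Sigma_C$ we have $H=\Phi_t^{\,l}\,P(w,G(w))=0$ by \eqref{derivative}. So
$\Phi$ divides $H$, by Lemma \ref{hypersurface}(a). Modulo $\mathfrak{k}$ we
have $v\Phi_t\equiv1$ and $-v\Phi_{u_i}\equiv z_i$. Hence
$P\equiv v^lH\equiv0$ modulo $\mathfrak{k}$.
\end{proof}

\section{Background from Computational Algebra}\label{background}

We use the model of computation of \cite{FL1,FL2}. The machine does exact
arithmetic and comparisons with real numbers, and an oracle lists the real
roots of any nonconstant real polynomial in one variable. A semialgebraic set
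is presented as a Boolean combination of polynomial equations and
inequalities, and a semialgebraic function is presented by its graph.

\subsection{Known Algorithms}

The following three algorithms are all that we take from the literature in
proving Theorem \ref{main}. The oracle is called only within the first two.

\begin{algorithm}[Quantifier Elimination]\label{qe}
Given a first-order formula in the language of ordered fields, with real
constants, we compute the semialgebraic set it defines. We decide whether that
set is empty, and if it is not, we produce one of its points.
\textup{(See \cite[Chapter 11]{BPR}.)}
\end{algorithm}

\begin{algorithm}[Cylindrical Decomposition]\label{cad}
Given a semialgebraic set $E\subset\R^q$, we partition it into finitely many
semialgebraic sets, and for each we find a permutation of the coordinates that
brings it to the form \eqref{cell}.
\textup{(See \cite[Sections 5.1 and 11.1]{BPR}.)}
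\end{algorithm}

To see that the pieces of a cylindrical decomposition have this form, recall
that they are built one coordinate at a time. Each piece is either the graph
of a continuous semialgebraic function $\xi$ over an earlier piece
\eqref{cell}, or the band between two such functions $\xi_-<\xi_+$ (possibly
$\mp\infty$). A graph adds the component $\xi(w,G(w))$ to $G$. A band replaces
$U$ by the open set
$\{(w,\tau):w\in U,\ \xi_-(w,G(w))<\tau<\xi_+(w,G(w))\}$.

\begin{algorithm}[Gr\"obner Bases]\label{gb}
Let $X$ and $Y$ be two lists of variables.
\begin{itemize}
\item[(a)] Given $\sigma_1,\dots,\sigma_N,b_1,\dots,b_k\in\R[X,Y]$, we compute
generators for the $\R[Y]$-module of all $\vec P\in\R[Y]^N$ such that
$\sum_i\sigma_iP_i$ lies in the ideal $(b_1,\dots,b_k)$ of $\R[X,Y]$.
\item[(b)] Given generators for finitely many submodules of $\R[Y]^N$, we
compute generators for their intersection.
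\end{itemize}
\textup{(See \cite[Chapter 3]{AL}.)}
\end{algorithm}

For (a), one computes the syzygies of $\sigma_1,\dots,\sigma_N,b_1,\dots,b_k$
and keeps their first $N$ entries. These generate the solutions in
$\R[X,Y]^N$. In a Gr\"obner basis of that module for an order eliminating $X$,
the elements free of $X$ generate the solutions in $\R[Y]^N$.

\subsection{The Ideal of a Semialgebraic Set}

\begin{algorithm}\label{ideal}
Given a semialgebraic set $E\subset\R^q$, we compute generators for $I(E)$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
If $E$ is empty we return $1$. Otherwise, $I(E)$ is the intersection of the
ideals of the pieces produced by Algorithm \ref{cad}. In view of Algorithm
\ref{gb}(b), it suffices to treat one cell $C\subset\R^d\times\R^p$.

For $D=1,2,\dots$ in turn, consider the following condition on a polynomial
$\Phi(w,u,t)$ of degree at most $D$:
\[
\Phi\neq0\quad\text{and}\quad
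(\forall w)(\forall z)(\forall u)\,
\bigl[(w,z)\in C\ \Rightarrow\ \Phi(w,u,u\cdot z)=0\bigr].
\]
It is a first-order formula in the coefficients of $\Phi$, so Algorithm
\ref{qe} either finds such a $\Phi$ or reports that there is none. We stop at
the first success, which must come because $I(\Sigma_C)\neq0$ by Lemma
\ref{hypersurface}. The resulting $\Phi$ has least degree among the nonzero
elements of $I(\Sigma_C)$. By Lemma \ref{kronecker},
$I(C)=\mathfrak{k}\cap\R[w,z]$. We obtain generators for this ideal from
Algorithm \ref{gb}(a), with $N=1$, $\sigma_1=1$, $X=(u,t,v)$ and $Y=(w,z)$.
\end{proof}

\section{Solutions of Differential Equations}\label{equations}

Let $L$ be as in \eqref{L}, and let $a(x)=(a^i_\alpha(x))$ be the list of its
coefficients. We introduce variables $z=(z^i_\alpha)$, one for each
coefficient, and $h=(h_1,\dots,h_n)$. Let $\bs$ be the multiindex
$(s,\dots,s)$, and write $\beta\leq\bs$ when every $\beta_j\leq s$. Define
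\[
\Gamma=\{(x,a(x)):x\in\R^n\},\qquad
\sigma_i(z,h)=\sum_{|\alpha|\leq s}\alpha!\,z^i_\alpha\,h^{\bs-\alpha}
\quad(i=1,\dots,N).
\]

\begin{lemma}\label{congruence}
Let $\mathfrak{b}\subset\R[x,z,h]$ be the ideal generated by $I(\Gamma)$ and
$h_1^{s+1},\dots,h_n^{s+1}$. Then $\vec P\in\mathscr{R}^N$ belongs to $\M(L)$
if and only if
\[
\sum_{i=1}^N\sigma_i(z,h)\,P_i(x+h)\in\mathfrak{b}.
\]
\end{lemma}

\begin{proof}
Expand $\sum_i\sigma_i(z,h)P_i(x+h)=\sum_\beta c_\beta(x,z)h^\beta$. The
quotient of $\R[x,z,h]$ by $(h_1^{s+1},\dots,h_n^{s+1})$ is a free
$\R[x,z]$-module with basis $\{h^\beta:\beta\leq\bs\}$. So the sum lies in
$\mathfrak{b}$ if and only if $c_\beta\in I(\Gamma)$ for all $\beta\leq\bs$.

Now fix $x\in\R^n$. For any polynomial vector $\vec f$, Taylor's formula shows
that $L\vec f(x)$ is the coefficient of $h^{\bs}$ in
$\sum_i\sigma_i(a(x),h)f_i(x+h)$. For $\vec f=Q\vec P$ this last polynomial is
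$Q(x+h)\sum_\beta c_\beta(x,a(x))h^\beta$. Consequently
\[
L(Q\vec P)(x)=\sum_{\beta\leq\bs}
\frac{\partial^{\bs-\beta}Q(x)}{(\bs-\beta)!}\;c_\beta(x,a(x)).
\]
The derivatives of $Q$ that appear here can be given arbitrary values at $x$.
Hence $L(Q\vec P)(x)=0$ for every $Q$ if and only if $c_\beta(x,a(x))=0$ for
all $\beta\leq\bs$. Letting $x$ vary, we find that $\vec P\in\M(L)$ if and
only if $c_\beta\in I(\Gamma)$ for all $\beta\leq\bs$.
\end{proof}

\begin{algorithm}[Main Algorithm]\label{mainalg}
Given a semialgebraic differential operator $L$, we compute generators for
$\M(L)$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
The set $\Gamma$ is semialgebraic, being defined by the conjunction of the
given formulas for $z^i_\alpha=a^i_\alpha(x)$. Algorithm \ref{ideal} supplies
generators $b_1(x,z),\dots,b_k(x,z)$ for $I(\Gamma)$. The substitution $h=y-x$
is an isomorphism from $\R[x,z,h]$ onto $\R[x,z,y]$. By Lemma
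\ref{congruence}, therefore, $\vec P\in\M(L)$ if and only if
\begin{equation}\label{final}
\sum_{i=1}^N\sigma_i(z,y-x)\,P_i(y)\in
\bigl(b_1,\dots,b_k,\ (y_1-x_1)^{s+1},\dots,(y_n-x_n)^{s+1}\bigr).
\end{equation}
Algorithm \ref{gb}(a), with $X=(x,z)$ and $Y=y$, gives generators for the
$\R[y]$-module of solutions $\vec P(y)$ of \eqref{final}. Renaming $y$ as $x$,
we have generators for $\M(L)$.
\end{proof}

This proves Theorem \ref{main}. The application to $C^m$-closures is drawn as
in \cite{FL2}.

\begin{algorithm}
Given $m$ and $\boldsymbol{A}$, we compute generators for
$[\boldsymbol{A};C^m]$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
Compute $L_1,\dots,L_K$ as in Theorem \ref{analytic}. Their common kernel in
$\mathscr{R}^N$ is $[\boldsymbol{A};C^m]$. This kernel is closed under
multiplication by polynomials, so it equals $\M(L_1)\cap\dots\cap\M(L_K)$.
Apply Algorithm \ref{mainalg} to each $L_\nu$, and then Algorithm \ref{gb}(b).
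\end{proof}

\end{document}
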